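# The canonical torsion pair for SL₂ without cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ollivier and Schneider defined a torsion pair on modules over the pro-$p$ Iwahori–Hecke algebra and determined it for $\mathrm{SL}_2(F)$. We give a short, elementary proof of their theorem. The proof also removes their hypotheses that $p\ne2$ and that the coefficient field contains the residue field of $F$.

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, with ring of integers $\mathcal O$, uniformizer $\pi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $k$ be any field of characteristic $p$. In $G=\mathrm{SL}_2(F)$, let $K_m$ be the $m$-th principal congruence subgroup. Let $I\subset \mathrm{SL}_2(\mathcal O)$ consist of the matrices that are upper unipotent modulo $\pi$. Put
$$X=k[G/I],\qquad H=\operatorname{End}_G(X)^{\rm op}=X^I .$$
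For a right $H$-module $N$, write $N^*=\operatorname{Hom}_H(N,H)$.

We recall the definitions of [OS]. Hypothesis **(sur)** says that the restriction map $X^*\to H^*=H$ is surjective. Let $E_m$ be the image of $X^*\to(X^{K_m})^*$, and put
$$Z_m=\ker\big((E_m)_I\to H\big).$$
The torsionfree class $\mathcal F$ consists of the left $H$-modules $M$ with $\operatorname{Hom}_H(Z_m,M)=0$ for all $m\geq1$. The torsion class $\mathcal T$ consists of the modules with no nonzero map to a member of $\mathcal F$. Define
$$\mathfrak t_0(M)=X\otimes_HM,\qquad \mathfrak t(M)=\operatorname{im}\big(X\otimes_HM\to\operatorname{Hom}_H(X^*,M)\big).$$
A module of finite length is *supersingular* if it is killed by a power of the central element $\zeta$ recalled in §2.

**Theorem A.**

1. Hypothesis (sur) holds, and every $Z_m$ is finite dimensional and supersingular.
2. Suppose $F\ne\mathbb Q_p$. A module lies in $\mathcal T$ if and only if it is $\zeta$-torsion, or equivalently a union of supersingular submodules of finite length. It lies in $\mathcal F$ if and only if it is $\zeta$-torsionfree, or equivalently has no nonzero supersingular submodule of finite length.
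3. Suppose $F=\mathbb Q_p$. Then every $Z_m$ is zero, so $\mathcal F=\operatorname{Mod}(H)$.

**Theorem B.**

1. The functor $\mathfrak t$ is fully faithful on $\mathcal F$, and $\mathfrak t(M)^I=M$ for $M\in\mathcal F$.
2. On modules on which $\zeta$ is invertible, $\mathfrak t_0=\mathfrak t$, and this functor is exact and fully faithful.
3. If $F=\mathbb Q_p$, then $\mathfrak t_0$ and $V\mapsto V^I$ are quasi-inverse equivalences between $\operatorname{Mod}(H)$ and the smooth representations of $G$ generated by their $I$-fixed vectors.

### Previous results

These theorems are due to Ollivier and Schneider [OS, statements 0.1–0.5], with restrictions. They prove A(2) when $p\ne2$ and $\mathbb F_q\subseteq k$. They prove B(2) when $\mathbb F_q\subseteq k$ and either $p\ne2$ or $F=\mathbb Q_p$.

For odd $p$ and $k=\overline{\mathbb F}_p$, Kozioł [K1] had deduced B(3) from Ollivier's theorem for $\mathrm{GL}_2(\mathbb Q_p)$ [O]. Grosse-Klönne [GK] proved a related equivalence with coefficient systems. Abe [A] obtained an analogue of B(2) for general reductive groups, for finite dimensional modules over algebraically closed $k$. Kozioł [K2] showed that the equivalence in B(3) fails for most split groups over $F\neq\mathbb Q_p$. These works do not determine the torsion pair for $F\neq\mathbb Q_p$, and I know of no proof of A(2) other than the original.

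That proof expresses $Z_m$ through $H^1(I,X^{K_m})$. To do so it uses the Auslander–Gorenstein property of $H$, a resolution of $X$ on the building, and finiteness theorems of Lazard and Lubotzky. It then computes Hecke eigenspaces in this cohomology from Frattini quotients and transfer maps. The computation splits into cases according to the character and to whether $q=p$ or $q=3$.

### What is new

Theorem A is proved in §§2–5 with no group cohomology or Gorenstein theory, and with no case distinction on $p$, $q$ or $k$. We use no result of [OS]. The inputs are the presentation of $H$, the Bruhat, Iwasawa and Iwahori decompositions, and Smith normal form. The cases excluded in [OS] are covered by the same argument. Theorem B is deduced in §6.

The proof rests on two observations.

* Duality over $H$ is duality over the principal ideal domain $k[\zeta]$. Hence $Z_m$ detects the new $I$-invariants in the quotients $X/XP(\zeta)$.
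* The element $\zeta$ has a square root $\eta$, which acts on $X$ by a three-term formula. This makes those invariants easy to control.

The exact multiplicities in $H^1(I,X^{K_m})$ computed in [OS] are not needed, and are not reproved.

Several ingredients have antecedents. Frobenius properties of affine Hecke algebras over their centres appear in [BGS, CO]. The element $\eta$ is, up to a unit, a familiar central element for $\mathrm{GL}_2$ [V1]. Our coordinates are the usual ones on the tree [BL]. Invariants built from $\pi$-adic digits appear in [H], and the condition $q\in\pi^2\mathcal O$ also drives the transfer computation in [OS]. Proposition 7 is a form of Breuil's computation [B], and like [GK] its proof uses that $\mathbb Z_p$ is procyclic. The formal arguments proving B(1), and deducing B(3) from projectivity, are those of [OS].

## 2. The algebra H

The Hecke operator of $w\in G$ acts on $X$ on the right by $gI\mapsto\sum_{hI\subset IwI}ghI$. Let $\tau_0,\tau_1$ and $\omega_z$ ($z\in\mathbb F_q^\times$) be the operators of
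$$s_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad s_1=\begin{pmatrix}0&-\pi^{-1}\\ \pi&0\end{pmatrix},\qquad \begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix},$$
using any lift of $z$. Indices on $s$ and $\tau$ are read modulo $2$. The $\omega_z$ form a group $\Omega$ of order $q-1$, and $e=-\sum_{\omega\in\Omega}\omega$ is a central idempotent.

A *word* is an alternating product of $\tau_0$ and $\tau_1$, possibly empty. The standard presentation [V2] says that the products $\omega a$, with $\omega\in\Omega$ and $a$ a word, are the characteristic functions of the double cosets of $I$. They form a basis of $H$, and
$$\tau_i\omega=\omega^{-1}\tau_i,\qquad \tau_i^2=-e\tau_i .$$

Conjugation by $\left(\begin{smallmatrix}0&1\\ \pi&0\end{smallmatrix}\right)$ is an involution $\sigma$ of $G$ preserving $I$, so it acts on $X$ and $H$. It exchanges upper and lower triangular matrices, exchanges $s_0$ and $s_1$, and inverts $\Omega$. We write $M^\sigma$ for the twist of a module $M$.

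Put
$$\eta=\tau_0+\tau_1+e,\qquad \zeta=\eta^2=\tau_0\tau_1+\tau_1\tau_0+e(1+\tau_0+\tau_1),\qquad R=k[\zeta].$$
This $\zeta$ is the element used in [OS]. We have $\tau_i\eta=\tau_i\tau_{i+1}=\eta\tau_{i+1}$ and $\omega\eta=\eta\omega^{-1}$. Thus $h\eta=\eta\sigma(h)$ for all $h\in H$, and $\zeta$ is central.

Right multiplication by $\eta$ adds one letter to a nonempty word. By induction, for $j\ge1$,
$$\eta^j=(\text{sum of the two words of length }j)+e\cdot(\text{sum of all words of length}<j).\tag{1}$$

**Lemma 1.** The ring $R$ is a polynomial ring, and $H$ is a finite free $R$-module. There is an $R$-linear form $\phi:H\to R$ such that, for every right $H$-module $N$, the map
$$N^*\to\operatorname{Hom}_R(N,R),\qquad\lambda\mapsto\phi\circ\lambda,$$
is an isomorphism of $R$-modules.

*Proof.* By (1), the elements $\omega\eta^j$ and $\omega\tau_0\eta^j$, for $j\ge0$, form a $k$-basis of $H$. So $R$ is a polynomial ring, and
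$$\Omega,\quad\Omega\tau_0,\quad\Omega\tau_1,\quad\Omega\tau_0\tau_1$$
together form an $R$-basis. Let $\phi$ be the coefficient of $\tau_0\tau_1$.

View the Gram matrix of $\phi(hh')$ as a $4\times4$ block matrix. The blocks above the antidiagonal vanish. The antidiagonal blocks are permutation matrices up to sign, because $\tau_1\tau_0=-\tau_0\tau_1+\zeta-e(1+\tau_0+\tau_1)$. Hence $h\mapsto\phi(h\,\cdot)$ is an isomorphism of right $H$-modules $H\to\operatorname{Hom}_R(H,R)$. The assertion follows by adjunction. ∎

**Lemma 2.** Let $S$ be a simple $H$-module killed by $\zeta$. There is a nonzero idempotent $\varepsilon\in k[\Omega]$, central in $H$, such that every simple $\varepsilon H$-module killed by $\zeta$ is isomorphic to $S$ or $S^\sigma$.

*Proof.* The subspace $\eta S$ is a submodule and $\eta^2S=0$, so $\eta S=0$.

Suppose $e$ acts as $1$. Then $\Omega$ acts trivially, $\tau_1=-1-\tau_0$ and $\tau_0(\tau_0+1)=0$ on $S$. So $S$ is one of two characters, which $\sigma$ exchanges. Take $\varepsilon=e$.

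Suppose $e$ acts as $0$. Then $\tau_1=-\tau_0$ and $\tau_0^2=0$ on $S$. So $\tau_0S$ is a proper submodule, hence zero. Thus $S$ is just a simple module over $k[\Omega]$, which is a product of fields. Let $\varepsilon$ be the sum of the one or two primitive idempotents belonging to $S$ and $S^\sigma$. It is $\sigma$-invariant, hence central. As $\varepsilon e=0$, the same description applies to every simple $\varepsilon H$-module killed by $\zeta$. ∎

## 3. The module X and the reduction to invariants

### Coordinates

Write $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $U=u(F)$ and $U_n=u(\pi^n\mathcal O)$. Define $w_n$ for $n\in\mathbb Z$ by $w_0=1$ and $w_{n+1}=w_ns_n$. Put
$$[x]_n=u(x)w_nI\qquad(x\in F/\pi^n\mathcal O).$$
By the Iwasawa decomposition, the elements $[x]_n\omega$ list $G/I$ without repetition. Let $X_n$ be the span of those with a given $n$, which we call their *level*. The *top component* of a nonzero vector is its nonzero component of largest level.

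We have
$$[x]_n\tau_n=\sum_{z\in\mathbb F_q}[x+\pi^nz]_{n+1},\tag{2}$$
$$[x]_n\tau_{n-1}=[x]_{n-1}\,\omega_{-1}+\sum_{z\in\mathbb F_q^\times}[x+\pi^{n-1}z]_n\,\omega_{n,z},\tag{3}$$
where $\omega_{n,z}=\omega_z$ for odd $n$ and $\omega_{n,z}=\omega_{-1/z}$ for even $n$. These formulas follow from $w_n\,\sigma^n(u(z))\,w_n^{-1}=u((-\pi)^nz)$, together with the following identities and their images under $\sigma$:
$$Is_0I=\bigsqcup_{z\in\mathbb F_q}u(z)s_0I,\qquad s_0^2=-1,\qquad s_0u(-z^{-1})s_0=u(z)s_0\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix}u(z).$$
Since $\omega_{n,z}$ runs through $\Omega$, adding (2), (3) and $[x]_ne$ gives the three-term formula
$$[x]_n\eta=[x]_n\tau_n+\sum_{z\ne0}\big([x+\pi^{n-1}z]_n-[x]_n\big)\omega_{n,z}+[x]_{n-1}\,\omega_{-1}.\tag{4}$$

By (2), $\tau_n$ maps $X_n$ isomorphically onto $X_{n+1}^{U_n}$. Consequently:

> **(Top)** If $v$ has top component $v_n\in X_n$, then $v\eta$ has top component $v_n\tau_n\in X_{n+1}^{U_n}$.

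In particular, $\eta$ is injective on $X$, and $X$ is torsionfree over $R$.

For $n\ge0$, let $Y_n\subset X_n$ be the span of the $[x]_n\omega$ with $x\in\mathcal O$. The group $I$ acts on $Y_n$ by
$$g[x]_n\omega=[gx]_n\omega,\qquad gx=\frac{\alpha x+\beta}{\gamma x+\delta}\quad\text{for }g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.$$
Indeed, $u(-gx)\,g\,u(x)$ is a lower triangular element of $I$, and such elements fix $w_nI$. The Bruhat decomposition now gives an $I$-stable decomposition
$$X=Y_0\oplus\bigoplus_{j\ge1}(Y_j\oplus\sigma Y_j),\qquad Y_0=k[\Omega].$$
Let $B_n$ be the sum of $Y_0$ and the terms with $j\le n$.

### The reduction

**Lemma 3.** For every open subgroup $L\subseteq I$, the $R$-module $X^L$ is finite free and $X/X^L$ is free.

*Proof.* For large $n$ we have $U_n\subset L$. Then $Y_{n+1}^L=Y_n^L\tau_n$, because $\tau_n:Y_n\to Y_{n+1}^{U_n}$ is bijective and commutes with $L$. The same argument applies to $\sigma Y_n$. So $X^L$ is finitely generated over $H$, hence over $R$. Being torsionfree, it is free.

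The quotient $X/X^L$ is torsionfree, since $(g-1)vP=0$ with $0\ne P\in R$ implies $(g-1)v=0$. Choose $K_m\subseteq L$. The chain $X^L\subseteq X^{K_m}\subseteq X^{K_{m+1}}\subseteq\cdots$ exhausts $X$. Its successive quotients are finitely generated and torsionfree, hence free. So $X/X^L$ is free. ∎

By Lemmas 1 and 3, every map $X^*\to(X^L)^*$ is surjective. Taking $L=I$ proves **(sur)**. Taking $L=K_m$ gives $E_m=(X^{K_m})^*$.

For $L$ open and normal in $I$, put $Z_L=\ker\big(((X^L)^*)_I\to H\big)$, so that $Z_m=Z_{K_m}$. For $L'\subseteq L$, restriction $Z_{L'}\to Z_L$ is surjective. Also $Z_L^\sigma\cong Z_{\sigma L}$. Since $\sigma K_m$ contains some $K_{m'}$, we obtain:

> **(Sym)** If $S$ is a quotient of some $Z_m$, then $S^\sigma$ is a quotient of some $Z_{m'}$.

**Lemma 4.** Each $Z_m$ is finite dimensional. Let $\varepsilon\in H$ be a central idempotent and let $P\in R$ be irreducible. Then $\varepsilon Z_m=P\varepsilon Z_m$ for all $m$ if and only if the map
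$$H\varepsilon\longrightarrow(X\varepsilon/X\varepsilon P)^I$$
is surjective.

*Proof.* Put $N=X^{K_m}\varepsilon$ and consider
$$\partial:N/H\varepsilon\longrightarrow\bigoplus_{g\in I/K_m}N,\qquad v\mapsto((g-1)v)_g.$$
This is an injective map of finite free $R$-modules. By definition, $\varepsilon Z_m$ consists of the $H$-linear forms on $N$ that vanish on $H\varepsilon$, modulo sums of forms $\lambda\circ(g-1)$. That is, $\varepsilon Z_m=\operatorname{coker}\partial^*$.

By Lemma 1, $\partial^*$ is the transpose of $\partial$ over $R$. Smith normal form shows that its cokernel is finite dimensional. It also shows that the cokernel vanishes modulo $P$ exactly when $\partial$ is injective modulo $P$. The latter condition says that $H\varepsilon\to(N/NP)^I$ is surjective. Finally, by Lemma 3, $X\varepsilon/X\varepsilon P$ is the increasing union of the spaces $N/NP$ as $m$ varies. ∎

## 4. Three computations of invariants

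We view elements of $X$ as finitely supported functions on $G/I$.

**Proposition 5.** If $P\in R$ has nonzero constant term, then $H\to(X/XP)^I$ is surjective.

*Proof.* By (1), the function $\zeta^j$ equals $-1$ on any given finite subset of $G/I$ once $j$ is large. For $c\in X$, the function $c\zeta^j$ is a fixed linear combination of translates of $\zeta^j$. So it too is constant on any given finite set once $j$ is large.

Suppose $(g-1)v=c_gP$ for all $g\in I$. There are only finitely many distinct $c_g$, so they all lie in $B_{n-1}$ for some $n\geq1$. Let $\operatorname{pr}:X\to B_n$ be restriction of functions to the cosets spanning $B_n$. It commutes with $I$. Choose $r$ so that $\operatorname{pr}(c_g\zeta^j)$ is constant on these cosets for all $g$ and all $j\ge r$.

Write $1=PQ+\zeta^rQ'$ in $R$, and put $y=\operatorname{pr}(vQ)$. Applying $\operatorname{pr}$ to
$$c_g=(g-1)vQ+c_g\zeta^rQ'$$
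shows that $c_g-(g-1)y\in B_n$ is constant on the cosets spanning $B_n$.

If $g$ is lower or upper triangular, it fixes $[0]_n$ or $\sigma[0]_n$ respectively. Both $c_g$ and $(g-1)y$ vanish at that coset, so the constant is zero. Hence $g$ fixes $v-yP$. The triangular elements generate $I$, so $v-yP\in H$. ∎

**Proposition 6.** Suppose $F\ne\mathbb Q_p$. Let $\varepsilon\in k[\Omega]$ be a nonzero idempotent that is central in $H$. Then $(X\varepsilon/X\varepsilon\zeta)^I$ is infinite dimensional.

*Proof.* The hypothesis on $F$ says exactly that $q\in\pi^2\mathcal O$.

Multiplication by $\eta$ embeds $V=X\varepsilon/X\varepsilon\eta$ in $X\varepsilon/X\varepsilon\zeta$. Every $k$-representation $W$ of a finite $p$-group $\Gamma$ satisfies $\dim W\le|\Gamma|\dim W^\Gamma$. Taking $\Gamma=I/K_2$, we see that it suffices to prove that $V^{K_2}$ is infinite dimensional.

Fix $n\ge3$, so that $U_{n-1}\subset K_2$. From $gx-gx'=(x-x')/((\gamma x+\delta)(\gamma x'+\delta))$ we get
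$$g(x+t)\equiv gx+t\pmod{\pi^{n+1}}\qquad(g\in K_2,\ x\in\mathcal O,\ t\in\pi^{n-1}\mathcal O).\tag{5}$$
Thus the actions of $K_2$ and $U_{n-1}$ on $Y_{n+1}$ commute.

Choose a set $D\subset\mathcal O$ of representatives for $\mathbb F_q$ containing $0$, and a nonzero additive map $\psi:\pi^n\mathcal O/\pi^{n+1}\mathcal O\to k$. For $x=\sum_{i\geq0} x_i\pi^i$ with $x_i\in D$, put
$$f(x)=\psi(x_n\pi^n).$$
Then $f(x+t)=f(x)+\psi(t)$ for $t\in\pi^n\mathcal O$. For $g\in K_2$, (5) therefore shows that
$$c_g(x)=f(g^{-1}x)-f(x)$$
depends only on $x$ modulo $\pi^n$. Identify $f$ with $\sum f(x)[x]_{n+1}\in Y_{n+1}$ and $c_g$ with $\sum c_g(x)[x]_n\in Y_n$. Then $(g-1)f=c_g\tau_n$.

We claim that $c_g$ sums to zero on every fibre of $\mathcal O/\pi^n\to\mathcal O/\pi^{n-1}$. Let $y=\sum_{i<n-1}y_i\pi^i$ with $y_i\in D$. Let $y'$ be the element of the same form that is congruent to $g^{-1}y$ modulo $\pi^{n-1}$. There is a permutation $z\mapsto z'$ of $D$ with
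$$g^{-1}y+\pi^{n-1}z\equiv y'+\pi^{n-1}z'\pmod{\pi^n}.$$
The function $f$ vanishes at $y+\pi^{n-1}z$ and at $y'+\pi^{n-1}z'$. So (5) gives
$$\sum_{z\in D}c_g(y+\pi^{n-1}z)=\sum_{z\in D}\psi\big(g^{-1}y-y'+\pi^{n-1}(z-z')\big)=\psi\big(q(g^{-1}y-y')\big)=0,$$
because $q\pi^{n-1}\in\pi^{n+1}\mathcal O$. This proves the claim.

By the claim, the last term of (4) contributes nothing to $c_g\eta$. Writing $u_z=u(\pi^{n-1}z)$ for $z\in D\setminus\{0\}$, we obtain
$$c_g\eta=(g-1)f+\sum_{z\neq0}(u_z-1)c_g\,\omega_{n,z}.$$
Since $g$ and $u_z$ commute on $Y_{n+1}$, we have $(u_z-1)(g-1)f=(g-1)(u_z-1)f$. As $\tau_n$ is injective on $Y_n$, this gives $(u_z-1)c_g=(g-1)c_{u_z}$. Therefore
$$v^{(n)}=f+\sum_{z\neq0}c_{u_z}\,\omega_{n,z}\qquad\text{satisfies}\qquad(g-1)v^{(n)}=c_g\eta\quad\text{for all }g\in K_2.$$

So each $v^{(n)}\varepsilon$ defines an element of $V^{K_2}$. Its top component is $f\varepsilon\in X_{n+1}$, which is not fixed by $U_n$. By (Top), no nontrivial linear combination of the $v^{(n)}\varepsilon$, $n\ge3$, lies in $X\eta$. ∎

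**Proposition 7.** If $F=\mathbb Q_p$, then $H\to(X/X\zeta)^I$ is surjective.

*Proof.* It suffices to prove the following:
$$\text{if }(g-1)v\in X\eta\text{ for all }g\in I,\text{ then }v\in H+X\eta.\tag{6}$$
Indeed, if $v$ is invariant modulo $X\eta^2$, then (6) gives $v=h+v'\eta$ with $h\in H$. Since $\eta$ is injective, (6) applies again to $v'$.

We need two remarks.

(i) On the coinvariants $X_U=k[U\backslash G/I]$, the first two terms of (4) vanish. So $\eta$ permutes the basis of $X_U$, and is injective there.

(ii) For $j\ge1$, the space $\sigma Y_j$ lies in levels $<j$. Indeed, it is spanned by the cosets in the supports of $[0]_0\tau_1\tau_0\cdots\omega$, where the word has $j$ letters. By (2) and (3), the first letter does not raise the level, and each other letter raises it by at most one. So the level $n$ component of a vector in $B_n$ is its $Y_n$-component, and there are no higher components. Applying (Top) to $c$ and $\sigma c$ now shows that $c\eta\in B_{n+1}$ implies $c\in B_n$.

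Let $v\in B_{n+1}$, with $n\geq0$, satisfy the hypothesis of (6). Put $u=u(1)$ and write $(u-1)v=c\eta$. By (ii), $c\in B_n$, and the components $v_{n+1}\in Y_{n+1}$ and $c_n\in Y_n$ satisfy $(u-1)v_{n+1}=c_n\tau_n$. By (i), $c$ has image zero in $X_U$. Hence $c_n$ sums to zero on each orbit $\{[x]_n\omega:x\in\mathbb Z_p\}$.

The element $u$ permutes each such orbit in a single cycle. So $c_n=(u-1)y$ for some $y\in Y_n$, where we take $y=0$ if $n=0$. The vector $h=v_{n+1}-y\tau_n\in Y_{n+1}$ is fixed by $u$. It is therefore constant on $I$-orbits, and lies in $H$.

Subtracting $h+y\eta$ from $v$ removes its $Y_{n+1}$-component and leaves its $\sigma Y_{n+1}$-component unchanged. The symmetric argument removes the latter. Thus $v\in B_n+H+X\eta$. Since $B_0\subset H$, induction proves (6). ∎

## 5. Proof of Theorem A

We proved (sur) and the finite dimensionality of $Z_m$ in §3. By Lemma 4 and Proposition 5, every monic irreducible $P\ne\zeta$ acts surjectively, hence bijectively, on $Z_m$. So $\zeta$ is nilpotent on $Z_m$, which proves (1). If $F=\mathbb Q_p$, Proposition 7 shows that $\zeta$ also acts surjectively. Then $Z_m=0$, which proves (3).

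Suppose $F\ne\mathbb Q_p$. Let $S$ be a simple module killed by $\zeta$, and choose $\varepsilon$ as in Lemma 2. Since $H/\zeta H$ is finite dimensional, Proposition 6 and Lemma 4 give $\varepsilon Z_m/\zeta\varepsilon Z_m\ne0$ for some $m$. A simple quotient of this module is $S$ or $S^\sigma$. By (Sym), $S$ is a quotient of some $Z_{m'}$.

If $M$ is $\zeta$-torsionfree, then $M\in\mathcal F$ by (1). Otherwise $M$ contains a nonzero cyclic module over the finite dimensional algebra $H/\zeta H$, and hence a simple one. It then receives a nonzero map from some $Z_m$. So $\mathcal F$ is exactly the class of $\zeta$-torsionfree modules.

A $\zeta$-torsion module has no nonzero map to a member of $\mathcal F$. Any other module $M$ has the nonzero quotient $M/M[\zeta^\infty]\in\mathcal F$. So $\mathcal T$ is the class of $\zeta$-torsion modules. The reformulations in terms of supersingular submodules hold because every $H/\zeta^jH$ is finite dimensional. ∎

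## 6. The functors

To compare $\mathfrak t$ with $\mathfrak t_0$ we need one more lemma.

**Lemma 8.** Multiplication by $\zeta$ on $X$ factors through a projective $H$-module. If $q=p$, then $X$ is projective.

*Proof.* Put $A=k[\Omega]$, $H_i=A\oplus A\tau_i$ and $N=X\otimes_AH$. The module $N$ is projective because $A$ is semisimple. Consider the complex
$$0\to N\xrightarrow{(+,-)}(X\otimes_{H_0}H)\oplus(X\otimes_{H_1}H)\to X\to0 .$$
The words not beginning with $\tau_i$ form a basis of $H$ as a left $H_i$-module. Filter the tensor products by word length, and place the last term in degree $0$. The associated graded complex is $X\to X^2\to X$ in degree $0$, and an isomorphism $X^2\to X^2$ in each positive degree. So the complex is exact.

It splits over $R$ by Lemma 3. The isomorphism $H\cong\operatorname{Hom}_R(H,R)$ gives $\operatorname{Hom}_H(-,H^{(J)})=\operatorname{Hom}_R(-,R^{(J)})$ for every set $J$. Hence every map from $N$ to a free $H$-module extends to the middle term. As $N$ is projective, the complex splits over $H$. It therefore suffices to prove both assertions for $X\otimes_{H_i}H$, and by symmetry we may take $i=0$.

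The relations in §2 show that the map
$$X\to N,\qquad x\mapsto x\otimes\eta\tau_0+x(\tau_0+e)\otimes\eta,$$
is $H_0$-linear. The resulting composite $X\otimes_{H_0}H\to N\to X\otimes_{H_0}H$ is multiplication by $\eta\tau_0+(\tau_0+e)\eta=\zeta$. This proves the first assertion.

Now let $q=p$. As an $H_0$-module, $X$ is a direct sum of translates of $W=k[\mathrm{SL}_2(\mathcal O)/I]=Y_0\oplus Y_1$. It suffices to show that $W$ is projective over $H_0$. The summand $We$ is projective because $eH_0\cong k\times k$.

The summand $W'=W(1-e)$ has dimension $(p-2)(p+1)$, and $\tau_0^2=0$ on it. For $1\le r\le p-2$, let $\varepsilon_r\in A$ be the idempotent of the character $\omega_z\mapsto z^r$. By (3),
$$[x]_1\tau_0\varepsilon_r\equiv\sum_{y\in\mathbb F_p}(y-x)^r[y]_1\varepsilon_r\pmod{Y_0}.$$
The translates of $y^r$ span the polynomials of degree at most $r$, as one sees by taking successive differences. Hence
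$$\dim W'\tau_0\ \ge\ \sum_{r=1}^{p-2}(r+1)=\tfrac12\dim W'.$$
So the kernel and image of $\tau_0$ on $W'$ coincide. If $C$ is an $A$-complement to this kernel, then $W'=C\oplus C\tau_0\cong C\otimes_AH_0$, which is projective. ∎

**Proof of Theorem B.** (1) Let $M\in\mathcal F$. An element of $\mathfrak t(M)^I$ is a map $X^*\to M$ that factors through some $(E_m)_I$. It kills $Z_m$, so by (sur) it factors uniquely through $H$. It is therefore the image of $1\otimes y$ for a unique $y\in M$. Thus $\mathfrak t(M)^I=M$, naturally in $M$. These vectors generate $\mathfrak t(M)$, so $\mathfrak t$ is fully faithful on $\mathcal F$.

(2) By Lemma 8 there are $x_j\in X$ and $\lambda_j\in X^*$ with $x\zeta=\sum_jx_j\lambda_j(x)$, the sum being finite for each $x\in X$. Then
$$\zeta\xi=\sum_jx_j\otimes(\lambda_j\otimes1)(\xi)\qquad(\xi\in X\otimes_HM).$$
So $\zeta$ kills the kernel of $\mathfrak t_0(M)\to\mathfrak t(M)$. If $\zeta$ is invertible on $M$, this kernel is zero, and $M\in\mathcal F$ by A(1). Exactness follows because $\mathfrak t_0$ is right exact and $\mathfrak t$ preserves injections.

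(3) Now $X$ is projective, so the same argument with $1$ in place of $\zeta$ gives $\mathfrak t_0=\mathfrak t$ on all modules. By A(3) and B(1), $\mathfrak t_0(M)^I=M$ for every $M$. If $V$ is generated by $V^I$, the map $X\otimes_HV^I\to V$ is surjective, and it is bijective on $I$-invariants. Its kernel is a smooth representation with no nonzero vector fixed by the pro-$p$ group $I$, so it is zero. ∎

**Remark.** The proof of B(1) uses only (sur). It applies unchanged to every split reductive group and every coefficient field, which is the generality of [OS, Theorem 0.1]. If $\operatorname{char}k\ne p$, averaging over $I$ is an $H$-linear retraction $a:X\to H$, so (sur) holds. Moreover, $\lambda$ and $\lambda\circ a$ have the same class in $(E_m)_I$. Hence all $Z_m$ vanish, and $\mathcal F=\operatorname{Mod}(H)$.
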